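# Lawvere theories need exactly two operators and two equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore and Ranchod present the category of Lawvere theories in the object-classifier topos by two operators and four equations. We show that two equations suffice, and that both counts are optimal. The lower bound allows any binding signature and any equivalence of categories, including equivalences that change the underlying presheaf. We also prove a strengthening of Fiore and Ranchod's conjecture that every many-sorted presentation of Lawvere theories over sets needs infinitely many sorts, operators and equations.

## 1. Background and results

Let $\mathbb F$ be the category of the sets $[n]=\{1,\dots,n\}$, $n\ge0$, and all functions. Put $\mathcal F=\mathbf{Set}^{\mathbb F}$ and $V=\mathbb F(1,-)$, so that $A^{V^k}(n)=A(n+k)$. Let $\mathbf{Clo}$ be the category of abstract clones, with nullary operations allowed. It is equivalent to the category of Lawvere theories.

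### 1.1 Previous results

Consider $A\in\mathcal F$ with maps $s:A^V\times A\to A$ and $v:1\to A^V$. We evaluate $A$ on finite sets $\Gamma$ of names. For $a\in A(\Gamma,x)$ and $b\in A(\Gamma)$ we write $a[x:=b]$ for $s(a,b)$, and we write $x$ for the element supplied by $v$. An element is displayed with the names outside $\Gamma$ on which it may depend, and weakening is implicit.

A *substitution algebra* satisfies, for every $\Gamma$,
$$
\begin{aligned}
x[x:=b]&=b, &&(1)\\
a(x,y)[x:=y]&=a(y,y), &&(2)\\
a[x:=b]&=a, &&(3)\\
a(x,y)[x:=b(y)][y:=c]&=a(x,y)[y:=c]\big[x:=b(y)[y:=c]\big]. &&(4)
\end{aligned}
$$

**Known theorem** (implicit in Fiore–Plotkin–Turi [FPT]; Fiore–Ranchod [FR, §5]). *The category of substitution algebras is isomorphic to $\mathbf{Clo}$.*

Fiore and Staton [FS] use an equivalent form of (2), and substructural analogues appear in [FR2]. I know of no earlier presentation in $\mathcal F$ with fewer equations, and no earlier lower bound.

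Over sets, [FR] shows that $\mathbf{Clo}$ is not one-sorted algebraic. It conjectures that no countably-sorted presentation has finitely many sorts, finitely many operators, or finitely many equations. To my knowledge this has remained open.

Minimum equational bases are a classical subject, going back to Tarski, Green and McKenzie [McN, McK]. Merging axioms and distinguishing absorption identities are ideas from that subject. Homological lower bounds are due to Malbos and Mimram [MM] and, for higher-order theories, to Ikebuchi [I]. Those bounds concern presentations of a fixed theory with fixed sorts. Here only the abstract category of models is fixed.

### 1.2 Presentations

An *operator* $o$ in $\mathcal F$ has an arity $V^{k_1}+\dots+V^{k_r}$ and a coarity $V^\ell$, with $r,k_i,\ell\ge0$. It is interpreted by maps
$$o_n:\prod_i A(n+k_i)\to A(n+\ell)$$
natural in $n$. Thus $s$ has arity $V+1$ and coarity $1$, while $v$ has arity $0$ and coarity $V$.

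An algebra for a set of operators is an $\mathbb N$-sorted algebra. Its basic operations are the $o_n$ and the renamings $\alpha_f=A(f)$. They obey the *structural identities*
$$\alpha_{\rm id}={\rm id},\qquad \alpha_f\alpha_g=\alpha_{fg},\qquad \alpha_{f+\ell}\,o_m=o_n\prod_i\alpha_{f+k_i}\qquad(f:m\to n).$$
The *shift* $\delta^nA$ has $(\delta^nA)(k)=A(n+k)$, with $\alpha_g$ and $o_k$ acting as $\alpha_{n+g}$ and $o_{n+k}$. By the structural identities, each $f:m\to n$ gives a homomorphism $\delta^f:\delta^mA\to\delta^nA$ with components $\alpha_{f+k}$.

An *equation* of arity $\sum_iV^{k_i}$ and coarity $V^\ell$ is a pair of terms of sort $\ell$ in variables of sorts $k_1,\dots,k_r$. It is satisfied by $A$ if it holds in every $\delta^nA$, that is, if the two induced maps $\prod_iA^{V^{k_i}}\to A^{V^\ell}$ agree.

A *presentation* $P$ consists of a set of operators and a set of equations. The presentation in [FR] has this form. The category $\mathrm{Mod}(P)$ is the $\mathbb N$-sorted variety defined by the structural identities and all shifts of the equations.

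An equation is *absorptive* if one side contains no operator, so that this side is a renamed variable. For ordinary many-sorted presentations over sets, absorptive means that one side is a variable. As in [FR], such presentations are finitary and their algebras may have empty sorts.

### 1.3 New results

**Theorem A.** *A structure $(A,s,v)$ is a substitution algebra if and only if it satisfies (3) and*
$$
u\Big[u:=a(x,y,z)[x:=b(y)][y:=c]\Big]
=a(x,y,w)[y:=c]\big[x:=b(y)[y:=c]\big][w:=z].\tag{$\star$}
$$
*Here $u,w,x,y,z$ are names, and both sides lie in $A(\Gamma,z)$. More generally, every extension of the theory of substitution algebras by further operators and finitely many further equations can be axiomatised by two equations.*

**Theorem B.** *Let $P$ be a presentation in $\mathcal F$, finite or not, with $\mathrm{Mod}(P)\simeq\mathbf{Clo}$ as ordinary categories. Then $P$ contains:*

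1. *an operator of arity $0$ and coarity $V^\ell$ with $\ell\ge1$;*
2. *an operator of coarity $1$ whose arity has a summand $V^k+1$ with $k\ge1$;*
3. *an absorptive equation of coarity $1$;*
4. *a non-absorptive equation.*

*Hence the minimum numbers of operators and of equations are both two, and Theorem A attains them simultaneously.*

**Theorem C.** *Every many-sorted equational presentation over sets whose category of models is equivalent to $\mathbf{Clo}$ has:*

1. *infinitely many sorts;*
2. *infinitely many operators with at least two arguments;*
3. *an absorptive equation of every sort;*
4. *infinitely many non-absorptive equations.*

*In particular, the conjecture of [FR] is true.*

**On counting equations.** An equation of coarity $C_1+C_2$ is just a pair of equations, so a meaningful count needs connected coarities. Allowing arbitrary connected coarities $C$ does not lower the bound. Such an equation is a pair of maps from $C$ to the presheaf of terms, and amounts to one equation in our sense for each element of $C$. The presheaf of terms is the coproduct of the terms that contain an operator and those that do not. So either all these equations are absorptive or none is, and Theorem B applies.

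The main work is Theorem B(4). An arbitrary equivalence could conceivably encode composition in the renaming maps, and so obtain associativity from the structural identities alone. Section 6 rules this out.

## 2. Proof of Theorem A

Laws (1), (2) and (4) imply $(\star)$ directly. Conversely, assume (3) and $(\star)$.

Weakening $A(\Gamma)\to A(\Gamma,z)$ is injective. Indeed, if $a$ and $a'$ have the same weakening, then (3) gives $a=a[z:=a]=a'[z:=a]=a'$. All terms commute with weakening, so it suffices to prove each law for nonempty $\Gamma$. Values for $b$ and $c$ then exist, since we may use a name in $\Gamma$.

In $(\star)$, take $a$ independent of $x$ and $y$. By (3), the substitutions for $x$ and $y$ disappear, leaving
$$u[u:=a(z)]=a(w)[w:=z].\tag{5}$$
If $a$ is also independent of $z$, the right side is $a$, by (3). Cancelling the weakening gives (1).

Now (5) reads $a(z)=a(w)[w:=z]$. Applying this in the context $\Gamma,y$ and renaming $z$ to $y$ gives (2). Finally, take $a$ independent of $z$ in $(\star)$. By (1) and (3) we obtain the weakening of (4), and hence (4).

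For the general statement, let $t_i=t_i'$, $1\le i\le p$, be the further equations. We may assume that they have coarity $1$. To arrange this, apply $[y:=b']$ to both sides for each free name $y$, with a new variable $b'$ of sort $0$. By (2), the result is equivalent to the original equation. We may also assume that no two of these equations, nor $(\star)$, share a variable.

Let $\lambda,\rho$ be the two sides of $(\star)$, with $a$ now allowed to depend on extra names $z_1,\dots,z_p$. Every model satisfies
$$\lambda[z_1:=t_1]\cdots[z_p:=t_p]=\rho[z_1:=t_1']\cdots[z_p:=t_p'].\tag{6}$$
Conversely, assume (3) and (6), and let $\Gamma$ be nonempty, so that all variables can be assigned values. Taking $a$ independent of the $z_i$ gives $(\star)$ for such $\Gamma$. This is all that was used above, so (1)–(4) hold. Taking $a=z_i$ then gives $t_i=t_i'$ after weakening, and weakening is injective. ∎

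## 3. Coordinates for an arbitrary presentation

Let $E$ be the initial clone, with $E(n)=\{x_1,\dots,x_n\}$. We use three elementary facts.

* **(F1)** $E$ is not subterminal, and $E\to L$ is monic whenever $L$ is not subterminal.
* **(F2)** Every morphism out of the terminal clone is invertible.
* **(F3)** Some subterminal clone is not terminal.

If two distinct projections agree in a clone, then any two of its operations of the same arity agree. This gives (F1) and (F2). For (F3), take $L(0)=\varnothing$ and all other $L(n)$ singletons.

For a finite signature $Q$, let $F(Q)$ be the free clone, consisting of the $Q$-terms. Write $|q|$ for the arity of $q\in Q$, and put
$$L^Q=\mathbf{Clo}(F(Q),L)=\prod_{q\in Q}L(|q|).$$
By Yoneda, a map $\varphi:L^Q\to L^R$ natural in $L$ is a family of $Q$-terms $\varphi_r$, $r\in R$.

**Lemma 1.** *Every retract of a finitely generated free clone is finitely generated free.*

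*Proof.* Choose $Q$ with $\sum_q(1+|q|)$ minimal such that the given clone is a retract of $F(Q)$. Let $\varepsilon$ be the associated idempotent. It cannot factor through the free clone on a smaller signature, since the given clone would then be a retract of that clone. This has three consequences.

(a) No $\varepsilon(q)$ is a variable, since otherwise $q$ could be deleted.

(b) Each $\varepsilon(q)$ contains all of $x_1,\dots,x_{|q|}$, since otherwise the arity of $q$ could be lowered.

(c) Every symbol occurs in some $\varepsilon(q)$, since otherwise $\varepsilon$ would land in a smaller free clone.

Let $\|t\|$ count the occurrences of symbols in a term $t$. By (b) and induction, $\|\varepsilon(t)\|\ge\sum\|\varepsilon(p)\|$, summed over the occurrences $p$ in $t$. Apply this to $t=\varepsilon(q)$, which $\varepsilon$ fixes. By (a) and (c), $\|\varepsilon(p)\|=1$ for every $p\in Q$.

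Thus $\varepsilon(p)$ is a symbol $\bar p$ applied to variables. The map $p\mapsto\bar p$ is idempotent and surjective, so it is the identity. By (b), $\varepsilon$ then permutes the arguments of each symbol. An idempotent permutation is trivial, so $\varepsilon={\rm id}$. ∎

Call a functor $\mathbf{Clo}\to\mathbf{Set}$ *algebraic* if it preserves limits, filtered colimits and regular epimorphisms.

**Lemma 2.** *Every algebraic functor is isomorphic to $L\mapsto L^Q$ for a finite signature $Q$.*

*Proof.* A functor between locally presentable categories that preserves limits and filtered colimits has a left adjoint [AR, 1.66]. So our functor is representable. The representing clone is finitely presentable and projective with respect to surjections. It is therefore a retract of a finitely generated free clone, and Lemma 1 applies. ∎

In a many-sorted variety, limits, filtered colimits, monomorphisms and regular epimorphisms are determined sort by sort. Consequently, if $K:\mathbf{Clo}\to\mathcal V$ is an equivalence onto such a variety, then for each sort $\sigma$ we may identify
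$$U_\sigma(L):=K(L)_\sigma=L^{Q_\sigma}\tag{7}$$
naturally in $L$, with $Q_\sigma$ finite. Each term $t$ of $\mathcal V$ induces a natural map $\varphi_t$ from a finite product of these functors to one of them. Conversely, every such natural map comes from a term, by Yoneda and the existence of free algebras in $\mathcal V$.

## 4. A non-associative deformation

Fix $d\ge1$, and let $\mathrm{Sur}(n,d)$ be the set of surjections $[n]\to[d]$. For a monoid $M$ put
$$L_M(n)=[n]\times M^{\mathrm{Sur}(n,d)}.$$
Extend each $h\in M^{\mathrm{Sur}(n,d)}$ to all functions $\xi:[n]\to[d]$ by setting $h(\xi)=1$ when $\xi$ is not surjective. Define $x_i=(i,1)$ and
$$(i,h)\big((j_1,h_1),\dots,(j_k,h_k)\big)=\big(j_i,\ \xi\mapsto h(\xi j)\,h_i(\xi)\big),$$
where $j$ is the function $l\mapsto j_l$. This is well defined, because $\xi j$ is not surjective when $\xi$ is not.

The unit laws are immediate. After a further composition with $(p_1,g_1),\dots,(p_n,g_n)$, both bracketings give
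$$\big(p_{j_i},\ \xi\mapsto h(\xi pj)\,h_i(\xi p)\,g_{j_i}(\xi)\big).$$
So $L_M$ is a clone, functorially in $M$. It equals $E$ when $M$ is trivial, and it always agrees with $E$ in arities below $d$.

For a finite signature $Q$ let $I(Q)=\coprod_{q\in Q}\mathrm{Sur}(|q|,d)$. Then
$$L_M^Q=E^Q\times M^{I(Q)}.$$
Let $\varphi:L^Q\to L^R$ be natural. By naturality for $M\to1$, and by Yoneda for monoids, its component at $L_M$ has the form
$$(e,m)\longmapsto\Big(\varphi_E(e),\ \big(w_{\varphi,e,i}(m)\big)_{i\in I(R)}\Big).\tag{8}$$
Here the $w_{\varphi,e,i}$ are uniquely determined words in the alphabet $I(Q)$, independent of $M$. The words of a composite are obtained by substitution.

Call $\varphi$ **thin** (for the chosen $d$) if all its words have length at most one. Projections are thin, as are composites and tuples of thin maps. Isomorphisms are thin, because an isomorphism of free monoids restricts to a bijection between their letters. So thinness of a map between algebraic functors does not depend on the coordinates chosen in Lemma 2.

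Now fix a set $H$ with a non-associative multiplication that has a two-sided unit. Formula (8), with each word evaluated by left bracketing, defines
$$\varphi_H:E^Q\times H^{I(Q)}\to E^R\times H^{I(R)}.$$
This construction respects projections and tuples. Moreover,
$$(\psi\varphi)_H=\psi_H\varphi_H\quad\text{if $\varphi$ or $\psi$ is thin.}\tag{9}$$
Indeed, a thin $\psi$ only selects coordinates or returns $1$. A thin $\varphi$ only renames or deletes letters in the words of $\psi$, and deleting unit factors does not change a left-bracketed product.

**Lemma 3.** *Let $K:\mathbf{Clo}\to\mathcal V$ be an equivalence onto a many-sorted variety, with coordinates (7).*

(a) *There are a sort $\sigma$ with $I(Q_\sigma)\ne\varnothing$, an element $e\in E^{Q_\sigma}$, and an associative binary term $*$ of $\mathcal V$ on the sort $\sigma$, such that*
$$(e,m)*(e,m')=(e,mm')\quad\text{in }K(L_M)$$
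*for every monoid $M$. The product $mm'$ is pointwise.*

(b) *Let $B$ have sorts $B_\sigma=E^{Q_\sigma}\times H^{I(Q_\sigma)}$, and interpret each basic operation $o$ as $(\varphi_o)_H$. Then $B$ satisfies every identity $t=t'$ of $\mathcal V$ whose common natural map $\varphi_t=\varphi_{t'}$ is thin. However, $B\notin\mathcal V$.*

*Proof.* (a) For nontrivial $M$, the map $E\to L_M$ is not invertible. So it is not inverted by some $U_\sigma$, and then both $E^{Q_\sigma}$ and $I(Q_\sigma)$ are nonempty. In particular, $Q_\sigma$ has no nullary symbols. Define a natural operation on $L^{Q_\sigma}$ by
$$(a*b)_q=a_q(b_q,x_2,\dots,x_{|q|}).$$
It is associative, and it is a term operation by Section 3. Take $e_q=x_1$ for every $q$. The formula then follows from the definition of composition in $L_M$.

(b) By induction on a term $t$, the first component of $t^B(e,m)$ is $(\varphi_t)_E(e)$, and its $i$-th coordinate is the value at $m$ of some bracketing of the word $w_{\varphi_t,e,i}$. The inductive step substitutes bracketed words into a bracketed word and deletes unit factors.

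A word of length at most two has only one bracketing. Hence $t^B=(\varphi_t)_H$ when $\varphi_t$ is thin, which proves the first claim. For the same reason, the formula in (a) holds in $B$. Since $I(Q_\sigma)$ is nonempty and $H$ is not associative, $*$ is not associative in $B$. So $B\notin\mathcal V$. ∎

## 5. Proof of Theorem C

Let $\mathcal V\simeq\mathbf{Clo}$ be the presented variety, with coordinates (7). Note that $I(Q_\sigma)=\varnothing$ exactly when all arities in $Q_\sigma$ are less than $d$.

**Part 1.** If there were finitely many sorts, a large $d$ would make every $I(Q_\sigma)$ empty. This contradicts Lemma 3(a).

**Part 2.** Suppose that only finitely many operators have at least two arguments. Choose $d$ so that $I(Q_\tau)=\varnothing$ for each of their target sorts $\tau$. Let $M=M_1\times M_2$ with both factors nontrivial, and consider the sortwise union
$$K(L_{M_1})\cup K(L_{M_2})\subseteq K(L_M).$$
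As a union of subalgebras, it is closed under the nullary and unary operators. It is closed under the other operators because it contains all elements of their target sorts. So it is a subalgebra, and is closed under $*$.

In Lemma 3(a), let $m$ and $m'$ be constant at non-identity elements of $M_1$ and $M_2$. Then $(e,m)$ and $(e,m')$ lie in the union but $(e,mm')$ does not, a contradiction.

**Part 3.** Fix a sort $\sigma$. Let $C_\sigma=\{0,1\}$, let all other sorts of $C$ be $\{0\}$, and let every operator be constantly $0$. The terminal algebra is a proper subalgebra of $C$, so $C\notin\mathcal V$ by (F2). Any defining equation that fails in $C$ has sort $\sigma$ and has a variable as one side.

**Part 4.** Suppose that there are only finitely many non-absorptive equations. Choose $d$ so that $I(Q_\tau)=\varnothing$ for each of their sorts $\tau$. Their natural maps are then vacuously thin. The natural map of an absorptive equation is a projection, so it is also thin. By Lemma 3(b), $B$ satisfies every defining equation and yet $B\notin\mathcal V$, a contradiction. ∎

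## 6. Rigidity of natural homomorphisms

The next proof compares coloured terms, in the spirit of Bergman's analysis of comonoids in the category of monoids [B].

**Lemma 4.** *Suppose that $L^Q$ and $L^R$ carry monoid structures natural in the clone $L$, and that $\theta:L^Q\to L^R$ is a natural monoid homomorphism. Then each term $\theta_r$ contains at most one occurrence of a symbol.*

*Proof.* The unit of $E^Q$ assigns a projection to each $q\in Q$. Call the selected argument the *main argument* of $q$, and do the same for $R$. The *spine* of a term is the path from the root that follows main arguments until it reaches a variable.

Take three copies of $Q$, coloured $1,2,3$. They define generic elements $a^1,a^2,a^3$ of the monoid $F(Q+Q+Q)^Q$. Setting $a^i=1$ *erases* colour $i$: it recursively replaces every node of that colour by its main argument. On the spine, this deletes the nodes of colour $i$ and keeps the others.

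Put $\mu_q=(a^1a^2a^3)_q$. Erasing any two colours from $\mu_q$ leaves $q(x_1,\dots,x_{|q|})$ in the third colour. This gives (i) and (ii) below.

(i) The spine of $\mu_q$ has exactly three nodes, labelled $q$, one of each colour.

(ii) The spine node of colour $2$ has no child of colour $2$.

(iii) The root of $\mu_q$ does not have colour $2$.

For (iii), consider the generic binary product $(ab)_q$. By erasure, its root is $q$ in the colour of $a$ or of $b$. In the first case the bracketing $a^1(a^2a^3)$ shows that the root of $\mu_q$ has colour $1$. In the second case the bracketing $(a^1a^2)a^3$ shows that it has colour $3$.

The same statements hold for the terms $\mu'_r$ of the triple product in $L^R$.

Suppose that $\theta_r=q(t_1,\dots,t_k)$ with some $t_j$ not a variable. We have an equality of coloured terms
$$\theta(a^1a^2a^3)_r=\big(\theta(a^1)\theta(a^2)\theta(a^3)\big)_r.$$
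On each side, consider the first spine node of colour $2$.

The left side is $\mu_q(t_1^*,\dots,t_k^*)$, where $t_l^*$ is obtained from $t_l$ by replacing each symbol $p$ with $\mu_p$. The node in question is the spine node of colour $2$ in the outer $\mu_q$. Each of its children is either a node of that $\mu_q$ or the root of some $t_l^*$. By (ii) and (iii), none has colour $2$.

The right side is obtained from $\mu'_r$ by replacing each symbol $p$ of colour $i$ with a copy of $\theta_p$ in colour $i$. Since $\theta(1)=1$, the spine of $\theta_p$ ends at the variable for the main argument of $p$. By (i), the spine of the right side is therefore the concatenation of the spines of three copies of $\theta_r$, one in each colour. The node in question is the root of the copy in colour $2$. Its $j$-th child has colour $2$, a contradiction. ∎

From now on take $d=1$. Then $L_M(n)=[n]\times M$, and the word associated with a term consists of the symbols along one of its branches. So the homomorphisms in Lemma 4 are thin.

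**Lemma 5.** *Let $D,D':\mathbf{Clo}\to\mathbf{Clo}$ be functors such that $L\mapsto D(L)(k)$ and $L\mapsto D'(L)(k)$ are algebraic for all $k$. Suppose that $D(E)(0)$ and $D'(E)(0)$ are nonempty. Then, for every natural transformation $\theta:D\to D'$, each map*
$$\theta_k:D(L)(k)\to D'(L)(k)$$
*is thin.*

*Proof.* For any clone $C$, the set $C(k)^k$ is a monoid under composition. By Lemma 4, $(\theta_k)^k$ is thin. For $k\ge1$, composing with a diagonal and a projection shows that $\theta_k$ is thin.

It remains to treat $k=0$. The map
$$C(1)\to C(2)^2,\qquad a\mapsto\big(a(x_1),a(x_2)\big),$$
is a monoid homomorphism. By Lemma 4, the two maps $a\mapsto a(x_1)$ and $a\mapsto a(x_2)$ from $D(L)(1)$ to $D(L)(2)$ are thin.

Their equaliser is the weakening map $\omega:D(L)(0)\to D(L)(1)$. To see this, note that $D(L)$ has a constant $c$, coming from $D(E)$. Evaluation at $c$ is a retraction of $\omega$, and $a(x_1)=a(x_2)$ implies $a=\omega(a(c))$.

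Choose coordinates $\omega:L^Q\to L^R$, and fix $e\in E^Q$. Since $\omega_E$ is injective, $\omega$ identifies the fibre $M^{I(Q)}$ over $e$ with the equalised elements of the fibre $M^{I(R)}$ over $\omega_E(e)$. By thinness, those elements are defined by conditions of the forms $m_i=m_j$ and $m_i=1$, independent of $M$. They are therefore freely parametrised by a set $J\subseteq I(R)$ of coordinates, and every other coordinate is either $1$ or a copy of a coordinate in $J$.

The resulting natural bijection $M^{I(Q)}\to M^J$ comes from an isomorphism of free monoids, so it only relabels coordinates. Hence $\omega$ is thin, and for each $e$, every letter of $I(Q)$ is one of the words $w_{\omega,e,i}$.

The same holds for the weakening map $\omega'$ of $D'$. Consequently every word of $\theta_0$ is also a word of $\omega'\theta_0$. But $\omega'\theta_0=\theta_1\omega$ is thin, so $\theta_0$ is thin. ∎

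## 7. Proof of Theorem B

Let $K:\mathbf{Clo}\to\mathrm{Mod}(P)$ be an equivalence. As in (7), write $U_n(L)=K(L)(n)=L^{Q_n}$.

**Part 1.** If no operator had arity $0$, the empty presheaf would be a model that is both initial and subterminal. This contradicts (F1). So there is an operator of arity $0$, say of coarity $V^\ell$. Every model $A$ therefore has $A(n)\ne\varnothing$ for $n\ge1$. By (F3), some model has $A(0)=\varnothing$, so $\ell\ge1$.

Since $K(E)$ is initial, we also obtain
$$U_0(E)=\varnothing,\qquad U_n(E)\ne\varnothing\quad(n\ge1).\tag{10}$$
In particular, $Q_0$ contains a nullary symbol.

**Part 2.** Every operator $o$ of coarity $1$ has some $k_i=0$. Otherwise, by (10), $o_0$ would produce an element of $U_0(E)$.

Suppose that no operator of coarity $1$ has any $k_i\ge1$. Then every basic operation with values in sort $0$ takes all its arguments in sort $0$. So, in any model, collapsing each sort $n\ge1$ to a point is a congruence.

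Apply this to $K(L)$, where $L$ is the free clone on two constants. Since $Q_0$ contains a nullary symbol, $U_0(L)$ has at least two elements, and the quotient is not subterminal. By (F1), $K(E)$ embeds in the quotient. Together with (10), this makes $K(E)$ subterminal, contradicting (F1).

**Part 3.** Let $C(0)=\{0,1\}$ and $C(n)=\{0\}$ for $n\ge1$, with the unique presheaf structure. Let every operator be constantly $0$. The terminal algebra is a proper subalgebra of $C$, so $C$ is not a model, by (F2). Any equation that fails in $C$ has coarity $1$ and has a side containing no operator.

**Part 4.** We first show that every renaming map $\alpha_f:U_m\to U_n$ is thin. For $m=0$ this is vacuous, since $E^{Q_0}=\varnothing$. Otherwise $m,n\ge1$.

The shift $\delta^n$ is an endofunctor of $\mathrm{Mod}(P)$. It preserves limits, filtered colimits and regular epimorphisms, since these are determined sort by sort. Choose a quasi-inverse $K^{-1}$, and put
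$$D_n=K^{-1}\delta^nK,\qquad \theta=K^{-1}\delta^fK:D_m\to D_n.$$
Each functor $L\mapsto D_n(L)(k)$ is algebraic. Since $(\delta^nA)(0)=A(n)$, there are natural isomorphisms
$$U_n(L)\cong U_0(D_nL)=\prod_{q\in Q_0}D_n(L)(|q|),$$
under which $\alpha_f$ becomes $\prod_{q\in Q_0}\theta_{|q|}$.

Because $Q_0$ contains a nullary symbol, (10) shows that $D_m(E)(0)$ and $D_n(E)(0)$ are nonempty. By Lemma 5, each $\theta_{|q|}$ is thin. Hence $\alpha_f$ is thin.

Now suppose that every equation of $P$ is absorptive. Form the algebra $B$ of Lemma 3(b) for $\mathcal V=\mathrm{Mod}(P)$, with basic operations $\alpha_f$ and $o_n$. Since all renamings are thin, (9) shows that $B$ satisfies the structural identities.

Every shift of an equation of $P$ has a renamed variable as one side, so its natural map is thin. By Lemma 3(b), it holds in $B$. Thus $B\in\mathrm{Mod}(P)$, contradicting the last assertion of Lemma 3(b). ∎
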